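# The Maximum Density Droplet in Strong Magnetic Fields: Stability Against All Many-Body States

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how strongly a parabolic quantum dot must confine $N$ spin-polarized Coulomb electrons in the lowest Landau level for the maximum density droplet to be the true ground state. Existing criteria test the droplet against selected excitations, and so can establish only instability. We derive two operator identities which give, for every $N$, a sufficient condition for stability against all states. Together with a trial state, they place the exact critical confinement at $\gamma_c=(\ln N+C_N)/(2\pi\sqrt{2N})$, in units of $e^2/\epsilon\ell$, with $1/5<C_N<2/3$ for all large $N$. The state which replaces a large droplet has exponentially few holes in its bulk. With spin included, we locate both boundaries of the stability window.

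## I. Introduction

Transport measurements on quantum dots show a range of magnetic fields in which the electrons form a compact, spin-polarized droplet, followed by a transition to lower density [1]. MacDonald, Yang and Johnson [2] observed that this maximum density droplet (MDD) is an exact eigenstate in the lowest Landau level. Writing $\gamma$ for the confinement level spacing in units of $e^2/\epsilon\ell$, they found a large droplet unstable to an edge mode for $\gamma<0.15005N^{-1/2}$ and to a central hole for $\gamma<0.51390N^{-1/2}$. They concluded that bulk holes appear first.

Later work pointed to an edge instability in large dots. It used Hartree-Fock theory [3], magnetoexciton wave functions [4], density functionals [5,6] and the edge current algebra [7]. The closest result is that of Ferconi and Vignale [5], whose local density treatment of one particle-hole pair gives a threshold proportional to $N^{-1/2}\ln N$. Exact diagonalization has been carried to about thirty electrons [8]. All these calculations are approximate or restricted to chosen competitors. To our knowledge, no condition on $\gamma$ has been proved sufficient for stability at general $N$.

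Here we derive such a condition and show that it is asymptotically sharp. Section II sets up the model. In Section III we write the interaction in two ways as a one-body term plus squares which annihilate the MDD. The squares are those of reduced-density-matrix theory [9], recently used to bound bulk quantum Hall energies [10]. Chirality makes the resulting bounds exact on the droplet. Section IV contains our main result, Eq. (4.11). Section V excludes bulk holes, Section VI treats reversed spins, and Section VII is a summary.

## II. The Droplet and Its Matrix Elements

We measure lengths in units of the magnetic length $\ell$ and energies in units of $e^2/\epsilon\ell$. The orbitals are $\phi_m\propto z^me^{-|z|^2/4}$, $m\ge0$, with occupations $n_m=c_m^\dagger c_m$. Apart from a term proportional to $N$,

$$H=\gamma\sum_m m\,n_m+V, \tag{2.1}$$

where $V$ is the projected Coulomb interaction. The MDD state $|0\rangle$ fills the orbitals $m<N$, and $E_0$ is its interaction energy. Let $\delta n_m$ be the deviation of $n_m$ from its MDD value. The excess angular momentum $\delta M=\sum_m(m-N)\delta n_m$ is at least 1 on states orthogonal to $|0\rangle$. The MDD is therefore the unique ground state if and only if $\gamma>\gamma_c$, where

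$$\gamma_c=\max_{\Psi\perp|0\rangle}\frac{E_0-\langle V\rangle_\Psi}{\langle\delta M\rangle_\Psi}\equiv\frac{\ln N+C_N}{2\pi R},\qquad R=\sqrt{2N}. \tag{2.2}$$

We write $u_m=(m-N)/R$ and $g(y)=e^{-y^2/2}$. Constants $A,A'$ and the $O$ symbols are independent of $N$ and of orbital indices.

Two electrons with relative angular momentum $l$ have Coulomb energy

$$\frac{\Gamma(l+\frac12)}{2\,l!}=\int_0^1x^l\,d\mu,\qquad d\mu=\frac{dx}{2\sqrt{\pi x(1-x)}}. \tag{2.3}$$

Thus $V=\int V_x\,d\mu$, where $V_x$ has the pair interaction $x^{\hat l}$. This is the projection of the Gaussian potential $x^{-1}\exp[-(1-x)r^2/4x]$. We shall use the variables

$$\alpha=\frac{1+x}2,\quad\beta=\frac{1-x}2,\quad\sigma=\cosh\tau=\sqrt{\alpha/\beta},\qquad d\mu=\sqrt{2\alpha\beta/\pi}\;d\tau. \tag{2.4}$$

The operator $x^{\hat l}$ fixes $z_1+z_2$ and multiplies $z_1-z_2$ by $x$. It therefore substitutes $z_1\to\alpha z_1+\beta z_2$ and $z_2\to\beta z_1+\alpha z_2$ in the polynomial part of the wave function.

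Let $S_m$ count the successes in $m$ independent trials of probability $\beta$, let $T_m=m-S_m$, and let primes denote independent copies. The binomial theorem gives

$$\langle m+j,n-j|x^{\hat l}|m,n\rangle=\left[\frac{(m+j)!\,(n-j)!}{m!\,n!}\right]^{1/2}\Pr(S'_n-S_m=j). \tag{2.5}$$

In particular, the direct and exchange elements are $D_{mn}=\Pr(S_n=S'_m)$ and $X_{mn}=\Pr(T_n=T'_m)$. Adding one trial at a time, we find

$$\sum_{n<M}D_{mn}=\frac{\Pr(S_M>S'_m)}\beta,\qquad\sum_{n<M}X_{mn}=\frac{\Pr(T_M>T'_m)}\alpha. \tag{2.6}$$

Two standard facts will be needed. First, the total variation distance between $S_m$ and a Poisson variable of the same mean is at most $\beta$ [11]. Second, if $Y$ is an integer plus a sum of independent Bernoulli variables, with mean $\bar Y$ and variance $v$, then [12]

$$\Pr(Y=j)=(2\pi v)^{-1/2}\,g\big((j-\bar Y)/\sqrt v\big)+O(1/v) \tag{2.7}$$

for all integers $j$, with an absolute constant. This follows by Fourier inversion, since for $|t|\le\pi$ the centered characteristic function differs from $e^{-vt^2/2}$ by $O(v|t|^3e^{-2vt^2/\pi^2})$.

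## III. A Sufficient Condition for Stability

### A. The density channel

A Gaussian has a positive Fourier transform. It can therefore be written, with a positive measure $\omega$, as

$$\int d\omega(q)\,J_0(q|\mathbf r-\mathbf r'|)=\int d\omega(q)\sum_kJ_k(qr)J_k(qr')e^{ik(\theta-\theta')}.$$

Let $f_k$ be the lowest-Landau-level projection of $J_k(qr)e^{ik\theta}$, and let $\rho_k$ be its sum over electrons. The terms $\pm k$ together contribute $\sum_{i\ne j}f_k^{(i)}f_k^{(j)\dagger}$ to $V_x$. We add and subtract the terms $i=j$, using $\int d\omega\,f_kf_k^\dagger|m\rangle=X_{m,m-k}|m\rangle$. This gives

$$V_x=\int d\omega\Big[\tfrac12\rho_0^2+\sum_{k\ge1}\rho_k\rho_k^\dagger\Big]-\sum_m\Big[\tfrac12D_{mm}+\sum_{n<m}X_{mn}\Big]n_m. \tag{3.1}$$

Each $\rho_k^\dagger$ lowers the angular momentum and so annihilates the MDD. The operator $\rho_0$ is diagonal in the occupations, and we expand it about its MDD value. By Eq. (2.6), $\sum_{n<m}X_{mn}=(1-D_{mm})/2\alpha$. Writing $E_x=\langle0|V_x|0\rangle$, we obtain at fixed $N$

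$$V_x-E_x=\int d\omega\Big[\tfrac12(\delta\rho_0)^2+\sum_{k\ge1}\rho_k\rho_k^\dagger\Big]+\sum_mw^{\rm d}_m\,\delta n_m, \tag{3.2}$$

$$w^{\rm d}_m=h_m+\frac\beta{2\alpha}D_{mm},\qquad h_m=\frac{\Pr(S_N>S'_m)}\beta. \tag{3.3}$$

Here $h_m$ is the Hartree potential of the droplet for the interaction $V_x$.

### B. The pair channel

Let $P_{lM}^\dagger=\sum_{m<n,\;m+n=M}\kappa^l_{mn}c_m^\dagger c_n^\dagger$ create the normalized pair state with odd relative angular momentum $l$ and total angular momentum $M$. Then $V_x=\sum_{l,M}x^lP^\dagger_{lM}P_{lM}$.

Distinct pairs $\{m,n\}$ with the same sum are disjoint, so

$$[P_{lM}^\dagger,P_{lM}]=\sum|\kappa^l_{mn}|^2(n_m+n_n-1).$$

Moreover $\sum_lx^l|\kappa^l_{mn}|^2=D_{mn}-X_{mn}$.

In the MDD, two occupied orbitals have $M\le2N-3$ and two empty ones have $M\ge2N+1$. Thus $P_{lM}|0\rangle=0$ for $M>2N-2$, and $P^\dagger_{lM}|0\rangle=0$ for $M\le2N-2$. Reordering the latter terms gives

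$$V_x-E_x=\sum_{l,\,M>2N-2}x^lP_{lM}^\dagger P_{lM}+\sum_{l,\,M\le2N-2}x^lP_{lM}P_{lM}^\dagger+\sum_mw^{\rm p}_m\,\delta n_m, \tag{3.4}$$

$$w^{\rm p}_m=\sum_{0\le n\le2N-2-m}(D_{mn}-X_{mn}). \tag{3.5}$$

### C. The criterion

The first identity is efficient for long-range Gaussians and the second for short-range ones. We use each where it is efficient, in the spirit of the Lieb-Narnhofer bound for jellium [13]. Dropping the squares, we have for any $x_0\in[0,1)$

$$V-E_0\ge\sum_mw_m\,\delta n_m,\qquad w_m=\int_0^{x_0}w^{\rm p}_m\,d\mu+\int_{x_0}^1w^{\rm d}_m\,d\mu. \tag{3.6}$$

The right side is diagonal in the occupation basis. In any configuration, the holes $m<N$ can be matched one to one with the electrons in orbitals $n\ge N$. It follows that, **for every $N$**,

$$\gamma_c\le\sup_{m<N\le n}\frac{w_m-w_n}{n-m}. \tag{3.7}$$

If $\gamma$ exceeds this explicit quantity, no correlated state, with any number of holes, lies as low as the MDD.

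## IV. The Edge Instability of Large Droplets

### A. The Hartree field

By Eq. (3.3), $h_m-h_{m+1}=\Pr(S_N-S'_m=1)$. Let $s_m$ be the $\mu$-integral of this slope over $x>x_0$, and let $\tau_0$ correspond to $x_0$. With $\lambda=N\beta$,

$$\pi Rs_m=\int_{\tau_0}^\infty F_m\,d\tau,\qquad F_m=\sqrt{4\pi\alpha\lambda}\;\Pr(S_N-S'_m=1). \tag{4.1}$$

Put $u=u_m$ and $\vartheta=(1+u/R)^{-1}\le2$. Equation (2.7) gives, uniformly in $m$,

$$F_m=\sqrt\vartheta\,g(\sqrt\vartheta\,u/\sigma)+O(\lambda^{-1/2}). \tag{4.2}$$

The variable $\lambda$ is within constant factors of $Ne^{-2\tau}$. The error term therefore contributes $O(1)$ from $\lambda>1$. The whole region $\lambda<1$ also contributes $O(1)$, since $F_m\le\sqrt{4\pi\lambda}$. What remains is $\sqrt\vartheta\ln_+[R/(1+\sqrt\vartheta|u|)]+O(1)$, where $\ln_+=\max(\ln,0)$.

For $|u|\le R$ we have $\vartheta=1+O(|u|/R)$, and $(|u|/R)\ln(R/|u|)$ is bounded. For $u>R$ we have $\vartheta u^2>R^2/2$. Hence, for all $m$,

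$$\pi Rs_m=\ln_+\frac R{1+|u_m|}+O(1). \tag{4.3}$$

For bounded $u$ we can also find the constant. Split the integral at a large fixed value $\lambda=\Lambda$. By Eq. (4.2), the region $\lambda>\Lambda$ gives

$$\tfrac12\ln(4N/\Lambda)-\tau_0-\int_{\tau_0}^\infty[1-g(u/\sigma)]\,d\tau+O(\Lambda^{-1/2})+o(1).$$

For $\lambda<\Lambda$ the Poisson limit gives $F_m\to\sqrt{4\pi\lambda}\,e^{-2\lambda}I_1(2\lambda)$, and $d\tau\to-d\lambda/2\lambda$. The convergence is dominated. Expanding the Mellin transform

$$\int_0^\infty t^{s-1}e^{-t}I_1(t)\,dt=\frac{\Gamma(1+s)\Gamma(\frac12-s)}{2^s\sqrt\pi\,\Gamma(2-s)}$$

about its pole at $s=\frac12$ shows that this region gives $\frac12[\ln2\Lambda+5\ln2+\gamma_E-4]$, up to terms vanishing as $\Lambda\to\infty$. Here $\gamma_E$ is Euler's constant. Therefore, uniformly for bounded $u_m$,

$$\pi Rs_m=\tfrac12(\ln N+C_H)-\tau_0-\int_{\tau_0}^\infty[1-g(u_m/\sigma)]\,d\tau+o(1), \tag{4.4}$$

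where $C_H=8\ln2+\gamma_E-4=2.12239\ldots$. We use Eq. (4.3) for large $|u_m|$ and Eq. (4.4) otherwise, and conclude that

$$\pi R\sup_ms_m\le\tfrac12(\ln N+C_H)-\tau_0+o(1). \tag{4.5}$$

### B. Upper bound on the threshold

Equation (4.5) controls the contribution of $h_m$ to Eq. (3.7). The other term of Eq. (3.3) involves

$$D_{mm}=\frac1\pi\int_0^\pi\big[1-4\alpha\beta\sin^2(t/2)\big]^mdt.$$

This is bounded, decreasing and convex in $m$. Its steepest chord with $m<N\le n$ joins $0$ to $N$, so it contributes only $O(1/N)$.

For the pair channel take $m\le2N-2$ and $n=2N-2-m$. Equations (2.6) and (3.5) give

$$w^{\rm p}_m-w^{\rm p}_{m+1}=\Pr(S_n-S'_m\in\{0,1\})-\Pr(T_n-T'_m\in\{0,1\}).$$

For larger $m$ the left side vanishes. Both random variables have variance $(2N-2)\alpha\beta$, and their means are $\beta(n-m)$ and $\alpha(n-m)$. By Eq. (2.7), uniformly in $m\ge0$,

$$\pi R\int_0^{x_0}(w^{\rm p}_m-w^{\rm p}_{m+1})\,d\mu=2\int_0^{\tau_0}\big[g(2u_m/\sigma)-g(2u_m\sigma)\big]d\tau+O(1/R). \tag{4.6}$$

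A chord in Eq. (3.7) averages this even, Lipschitz function over an interval containing $u=0$. Define $a(y)=\int_0^1g(yt)\,dt$ and $a_*=\max_y[a(y)-g(y)]$. Since $-ya'=a-g$, the average is at most

$$2\sup_y\int_0^{\tau_0}\big[a(y/\sigma)-a(y\sigma)\big]d\tau+O(1/R)\le4a_*\int_0^{\tau_0}\ln\sigma\,d\tau+O(1/R).$$

Consequently

$$\limsup_NC_N\le C_H-2\tau_0+8a_*\int_0^{\tau_0}\ln\cosh\tau\,d\tau. \tag{4.7}$$

To bound $a_*$, note that $y^2(a-g)'=y^3g-\int_0^yt^2g\,dt$. This function has derivative $(2-y^2)y^2g$ and a single positive zero. Tabulated values are:

| $y$ | $a-g$ | $y^2g$ |
|---|---|---|
| 2.13 | 0.46542 | 0.46944 |
| 2.14 | 0.46543 | 0.46385 |

The maximum of $a-g$ lies between these points, where its slope is below $0.002$. Thus $a_*<0.4655$.

We choose $x_0=\frac12$, so that $\tau_0=\ln(\sqrt2+\sqrt3)=1.146216$. Then

$$\int_0^{\tau_0}\ln\cosh\tau\,d\tau=\frac{\tau_0^2}2-\tau_0\ln2+\frac{\pi^2}{24}+\frac12{\rm Li}_2(2\sqrt6-5)<0.22436 .$$

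Equation (4.7) now gives $\limsup C_N<0.666$. The density channel alone, with $x_0=0$, would give only $C_H$.

### C. Lower bound on the threshold

We use an equal-weight version of the magnetoexciton of Ref. [4],

$$|k\rangle=k^{-1/2}\sum_{m=N-k}^{N-1}c^\dagger_{m+k}c_m|0\rangle ,$$

which has $\delta M=k$. Let $\Sigma_m=\int d\mu\sum_{n<N}(D_{mn}-X_{mn})$ be the Hartree-Fock self-energy. Wick's theorem and Eq. (2.2) give

$$\gamma_c\ge\frac1{k^2}\sum_m(\Sigma_m-\Sigma_{m+k})+\frac1{k^2}\sum_{m,n}\Big[\langle m+k,n|V|n+k,m\rangle-\langle m+k,n|V|m,n+k\rangle\Big], \tag{4.8}$$

where $N-k\le m,n<N$. We let $k/R\to p>0$. The sums then become averages with triangular weight over $(-p,p)$. Such an average of $g(y\,\cdot)$ equals $b(py)$, where

$$b(y)=2\int_0^1(1-t)\,g(yt)\,dt.$$

The Hartree part of Eq. (4.8) follows from Eq. (4.4) with $\tau_0=0$. For the other parts we first fix $x$. The exchange self-energy has slope $\Pr(T_N-T'_m=1)$, which Eq. (2.7) turns into $g(\sigma u_m)/(R\sqrt{2\pi\alpha\beta})$ to leading order.

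In Eq. (2.5) put $\xi=j/R$ and $\zeta=(m+j-n)/R$. When all orbitals are within $O(R)$ of $N$, the prefactor is $e^{\xi\zeta}+o(1)$. The Gaussian exponent in Eq. (2.7) is $-(\alpha\xi+\beta\zeta)^2/2\alpha\beta+o(1)$. Thus

$$\pi R\,\langle m+j,n-j|x^{\hat l}|m,n\rangle\,d\mu=\big[g(\sigma\xi)\,g(\zeta/\sigma)+o(1)\big]d\tau. \tag{4.9}$$

These limits may be integrated over the finite measure $\mu$, because the three non-Hartree parts of Eq. (4.8) are $O(1/k)$ uniformly in $x$:

1. The exchange self-energy lies between $0$ and $1/\alpha\le2$.
2. The first matrix element is a bounded factor times $\Pr(T_{n+k}=T'_m+k)$. The sum of these probabilities over $n$ is at most $1/\alpha$.
3. The second is a bounded factor times $\Pr(S'_{n+k}-S_m=k)$. For $\beta\ge\frac14$ this is $O(1/R)$ by Eq. (2.7). For $\beta<\frac14$ the value $k$ exceeds the mean by at least $k/2$. Equation (2.7) then gives $O(1/k+1/v)$ and Chebyshev's inequality gives $4v/k^2$. The smaller of these is $O(1/k)$.

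Collecting the four parts, we obtain $\liminf C_N\ge C_H-2Q(p)$, where

$$Q(p)=\int_0^\infty\Big\{[1-b(p/\sigma)]+g(p\sigma)\,b(p/\sigma)+b(p\sigma)\,[1-g(p/\sigma)]\Big\}d\tau. \tag{4.10}$$

We take $p=\sqrt2$, which corresponds to $k\simeq2\sqrt N$. Call the three integrals $Q_1,Q_2,Q_3$, and put $t=\sigma^{-2}$. The series

$$b(p/\sigma)=1-\frac t6+\frac{t^2}{30}-\frac{t^3}{168}+\cdots$$

alternates with decreasing terms. Since $\int t^nd\tau=1,\frac23,\frac8{15}$ for $n=1,2,3$,

$$Q_1\le\tfrac16-\tfrac1{45}+\tfrac1{315}<0.1477 .$$

The moments $m_n=\int t^ne^{-\sigma^2}d\tau$ are

$$m_0=\tfrac12e^{-1/2}K_0(\tfrac12)=0.280344,\qquad m_1=\tfrac12e^{-1/2}\big[K_1(\tfrac12)-K_0(\tfrac12)\big]=0.221997,\qquad m_2=\tfrac23m_0.$$

Hence $Q_2\le m_0-m_1/6+m_2/30<0.2496$.

For $Q_3$ we use

$$b(\sqrt2\sigma)=\frac{\sqrt\pi}\sigma-t+te^{-\sigma^2}\int_0^\infty\big[1-(1+yt)^{-1/2}\big]e^{-y}dy .$$

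The last integral is largest at $t=1$, where it equals $1-e\sqrt\pi\,{\rm erfc}(1)<\frac14$. Multiplying by $1-e^{-t}$ and integrating,

$$Q_3\le\frac{\pi^{3/2}}2\big[1-e^{-1/2}I_0(\tfrac12)\big]-\int_0^1(1-e^{y^2-1})\,dy+\frac{1-e^{-1}}4m_1 .$$

The three terms are $0.98828$, $0.46192$ and $0.03508$, so $Q_3<0.5615$. Therefore $Q(\sqrt2)<0.9588$ and $\liminf C_N>0.204$.

Combining the two bounds, **for all sufficiently large $N$ the exact threshold satisfies**

$$\boxed{\;\frac{\ln N+\frac15}{2\pi\sqrt{2N}}<\gamma_c<\frac{\ln N+\frac23}{2\pi\sqrt{2N}}\;} \tag{4.11}$$

### D. Layers of finite thickness

For the softened interaction $(r^2+d^2)^{-1/2}$, the measure $d\mu$ is multiplied by $\chi=\exp(-d^2/2\sinh^2\tau)$. The function $1-\chi$ is integrable in $\tau$, and $F_m$ is bounded. The preceding arguments with $x_0=0$ therefore give

$$C_H(d)-2Q_\chi(p)\le\liminf C_N\le\limsup C_N\le C_H(d).$$

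Here $C_H(d)=C_H-2\int_0^\infty(1-\chi)\,d\tau$, and $Q_\chi$ is Eq. (4.10) with the weight $\chi$.

We use $1-b(y)\le y^2/12$, $b(y)\le\min(1,\sqrt{2\pi}/y)$, $1-g(y)\le y^2/2$ and $\sigma\ge\sinh\tau$. These give

$$Q_\chi(p)\le\frac{p^2}{12d^2}+K_0(pd)+\frac{\pi p}{2d^3}.$$

With $p=4\ln d/d$, the two bounds on $C_N$ differ by $O(d^{-4}\ln^2d)$ for large $d$. For thick layers they thus converge to each other.

## V. Absence of Bulk Holes

We return to $d=0$ and ask what replaces the MDD. Suppose that $\gamma\ge(\ln N-C)/2\pi R$ for some fixed $C$. This range includes $\gamma_c$ and extends below it by any fixed multiple of $N^{-1/2}$.

Take $x_0=0$ in Eq. (3.6), so that $w_m$ is the Hartree potential plus a bounded term. Summing Eq. (4.3) from $N$ to $m$ gives

$$H-E_{\rm MDD}\ge\frac1\pi\sum_m\Big[|u_m|\ln\min(1+|u_m|,R)-A(1+|u_m|)\Big]\,|\delta n_m| ,$$

where $E_{\rm MDD}$ is the total energy of the droplet. For large $N$ the bracket exceeds $|u_m|$ outside a bounded interval of $u_m$. That interval contains $O(R)$ orbitals, so

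$$H-E_{\rm MDD}\ge\frac{\delta M}{\pi R}-A'R. \tag{5.1}$$

Every ground state therefore has $\delta M=O(N)$, and the ground state energy $\mathcal E_N$ is within $O(R)$ of $E_{\rm MDD}$. The same is true for $N+1$ electrons. Adding an electron to the MDD costs at least $\gamma N$, so

$$\mathcal E_{N+1}-\mathcal E_N\ge\gamma N-O(R). \tag{5.2}$$

Let $\Psi$ be any normalized ground state and put $\Phi_m=c_m^\dagger\Psi$, so that $\|\Phi_m\|^2=\langle1-n_m\rangle$. With $\psi=\sum\phi_mc_m$, define

$$\hat U(\mathbf r)=\int d^2r'\,\frac{\psi^\dagger(\mathbf r')\psi(\mathbf r')}{|\mathbf r-\mathbf r'|},\qquad Y_m=\int d^2r\,\phi_m(\mathbf r)\,\hat U(\mathbf r)\,\psi^\dagger(\mathbf r)\Psi .$$

The density never exceeds $1/2\pi$. On $N+1$ electrons, $\hat U$ is therefore bounded by the potential at the center of a filled disk, $\sqrt{2N+2}$.

Now commute $H$ with $c_m^\dagger$. Moving $\hat U$ to the left of $\psi^\dagger$ produces the exchange sum $\int d\mu\sum_nX_{mn}=\sqrt{\pi/2}$. Thus $Y_m=(H-\mathcal E_N-\gamma m+\sqrt{\pi/2})\Phi_m$, and Eq. (5.2) gives

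$$\|Y_m\|\ge[\gamma(N-m)-O(R)]\,\|\Phi_m\|. \tag{5.3}$$

We bound $Y_m$ from above with an exponential weight, following the idea of Combes and Thomas [14]. In orbital $m$, the radius $r$ is distributed as the length of a standard Gaussian vector in $2m+2$ dimensions. Gaussian concentration then gives $\langle m|e^{\pm2r}|m\rangle\le Ae^{\pm2r_m}$, with $r_m=\sqrt{2m}$. Different orbitals remain orthogonal under any radial weight. Bessel's inequality for the functions $e^r\phi_m$ therefore yields

$$\sum_me^{-2r_m}\|Y_m\|^2\le A\int d^2r\,e^{-2r}\|\hat U(\mathbf r)\psi^\dagger(\mathbf r)\Psi\|^2\le A'N\sum_me^{-2r_m}\|\Phi_m\|^2. \tag{5.4}$$

Fix $\eta'<1$. For $m<\eta'N$ the bracket in Eq. (5.3) is at least of order $R\ln N$, so its square exceeds $2A'N$ for large $N$. Since $\|\Phi_m\|\le1$, Eq. (5.4) implies

$$\sum_{m<\eta'N}e^{-2r_m}\|\Phi_m\|^2\le\sum_{m\ge\eta'N}e^{-2r_m}=O\big(Re^{-2\sqrt{\eta'}R}\big).$$

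Given $0<\eta<1$, choose $\sqrt{\eta'}=(3+\sqrt\eta)/4$. For large $N$, **every ground state in this range of $\gamma$ then satisfies**

$$\sum_{m<\eta N}\langle1-n_m\rangle\le e^{-(1-\sqrt\eta)\sqrt{2N}}. \tag{5.5}$$

The first instability of a large droplet thus leaves its bulk filled, up to exponentially small corrections.

## VI. Reversed Spins

We now admit both spins, with a Zeeman energy $E_Z$ for each reversal. Let $\bar h_m=\int_0^1h_m\,d\mu$ be the full Hartree potential. In terms of $\beta$, the measure is $d\mu=d\beta/\sqrt{2\pi\beta(1-2\beta)}$.

Three changes each alter $\bar h_m$ by $O(1)$: replacing the binomial variables by Poisson variables, dropping the factor $1-2\beta$, and extending the integral to all $\beta>0$. The probability in Eq. (3.3) becomes $1-e^{-\lambda}$ for $m=0$, and $\frac12[1-e^{-2\lambda}I_0(2\lambda)]$ for $m=N$. Integration gives $\bar h_0=R+O(1)$ and $\bar h_N=2R/\pi+O(1)$, the values for a uniform disk. By Eq. (4.3), $\bar h_{N-1}-\bar h_N=o(1)$.

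Consider the determinant in which the electron in orbital $N-1$ is moved to orbital $0$ with reversed spin. Its excitation energy is $\Delta+O(1)$, where

$$\Delta=E_Z-\gamma(N-1)+(1-2/\pi)R. \tag{6.1}$$

Hence the MDD is unstable when $\Delta\le-A$, for a suitable constant $A$.

For the converse, take $x_0=\frac12$ and $\gamma\ge(\ln N+\frac23)/2\pi R$. The derivation of Eq. (3.2) holds with $n_m$ summed over spin. For $x<\frac12$ we discard the nonnegative interactions involving reversed spins, and apply Eq. (3.4), which holds at any particle number, to the rest. This gives

$$H-E_{\rm MDD}\ge\sum_m(\gamma m+w_m)\,\delta n_{m\uparrow}+\sum_m(\gamma m+w'_m+E_Z)\,n_{m\downarrow}, \tag{6.2}$$

where $w'_m=\int_{1/2}^1w^{\rm d}_m\,d\mu$. The quantities $w_m$, $w'_m$ and $\bar h_m$ all differ by $O(1)$ from $\int_{1/2}^1h_m\,d\mu$. By Eq. (4.5), this integral plus $\gamma m$ increases with $m$.

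Match each hole with a displaced electron, as before. A pair without spin reversal contributes positively, by Section IV B. A pair with spin reversal contributes at least $\Delta-O(1)$.

Set $\gamma_s=[E_Z+(1-2/\pi)R]/(N-1)$. There is then a constant $A$ such that, for large $N$, **the MDD is the unique ground state when**

$$\frac{\ln N+\frac23}{2\pi\sqrt{2N}}\le\gamma\le\gamma_s-\frac AN. \tag{6.3}$$

It is not a ground state when $\gamma\le(\ln N+\frac15)/2\pi R$ or $\gamma\ge\gamma_s+A/N$. The window therefore opens at $E_Z=\sqrt{2N}\,[\ln N+O(1)]/4\pi$. At fixed $E_Z$ it closes for large dots, as Ref. [5] found within its approximation.

## VII. Summary and Concluding Remarks

We have obtained a condition, Eq. (3.7), which guarantees at any $N$ that the maximum density droplet is the exact lowest-Landau-level ground state of spin-polarized electrons. For large $N$ it matches a necessary condition at leading order, and the two confine the next coefficient to $1/5<C_N<2/3$.

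The true threshold exceeds both criteria of Ref. [2] by a factor which grows like $\ln N$. Bulk holes do not preempt the edge instability of a large dot. The constant $0.51390=\sqrt2(1-2/\pi)$ of that paper governs instead the spin-flip boundary $\gamma_s$. The logarithm found in Ref. [5] is confirmed, but its Eqs. (13), (15) and (19) correspond to $C_N\to-0.73$, which Eq. (4.11) excludes.

We have not proved that $C_N$ converges, nor computed the size of dot beyond which Eq. (4.11) holds. For a dot of given size, Eqs. (3.7) and (4.8) provide bounds without asymptotic error terms. Landau level mixing has been neglected throughout. Within that approximation, the GaAs parameters of Ref. [8] place the transition, for confinement frequency $\Omega$, at

$$B[{\rm T}]=\left[\frac{1.16\,(\hbar\Omega[{\rm meV}])^2\sqrt N}{\ln N+C_N}\right]^{2/3}.$$
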